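\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=1.3in,right=1.3in]{geometry}

\swapnumbers
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}[1]{{\rm E}(#1)}
\newcommand{\gp}[2]{\langle #1,#2\rangle}

\title{Injective hulls of graphs with stable intervals:\\ a short proof of Lang's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
U.~Lang proved that the injective hull $\E{X}$ of a connected, locally finite graph $X$ with stable intervals is a proper metric space and a locally finite polyhedral complex, with finitely many isometry types of cells in each dimension. We give a short and self-contained proof. Truncating the Gromov products of $X$ shows that every ball of $\E{X}$ lies in a finite dimensional affine space. The cells are then obtained as the orbits of a monoid of monotone maps of the real line. They are simplices, and there is at most one isometry type in each dimension. Lang's original, coarser cells are recovered as well.
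\end{abstract}


\section{Introduction}

A metric space is \emph{injective} if $1$-Lipschitz maps into it can always be extended, as $1$-Lipschitz maps, from a subset of a metric space to the whole space. The real line is injective \cite{McS}, and hence so are the space $l^n_\infty$ (that is, $\R^n$ with the maximum norm) and its $1$-Lipschitz retracts. Isbell \cite{Isb} showed that every non-empty metric space $(X,d)$ lies in a smallest injective one, its \emph{injective hull}. This is the set $\E{X}$ of all functions $f\colon X\to\R$ such that
\begin{equation}\label{eq:extr}
f(x)=\sup_{y\in X}\bigl(d(x,y)-f(y)\bigr)\qquad\text{for all $x\in X$,}
\end{equation}
with the (finite) metric $\|f-g\|_\infty=\sup|f-g|$. A point $z\in X$ corresponds to the function $d_z:=d(z,\cdot)$; see also \cite{Dre} and \cite[Section~3]{Lan}. We use nothing about $\E{X}$ beyond this description.

For finite $X$ the hull is a finite polyhedral complex. Dress \cite{Dre} found polyhedral structures for some infinite spaces too, assuming the hull to be locally finite dimensional. Lang \cite{Lan} gave a geometric criterion on $X$ itself, which applies in particular to all word hyperbolic groups.

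We fix some terminology. The space $X$ is \emph{discretely geodesic} if it is the vertex set of a connected graph with the path metric. The \emph{interval} $I(x,y)$ consists of all $v\in X$ with $d(x,v)+d(v,y)=d(x,y)$. For $\beta\ge0$, a discretely geodesic space has \emph{$\beta$-stable intervals} if
\begin{equation}\label{eq:stable}
d(y,\bar y)=1,\ v\in I(x,\bar y)\quad\Longrightarrow\quad
\text{$d(v,w)\le\beta$ for some $w\in I(x,y)$.}
\end{equation}
Equivalently, these two intervals are at Hausdorff distance at most $\beta$. A \emph{polyhedral complex} in $\R^X$ is a family of compact convex polytopes, the \emph{cells}, such that faces of cells are cells and every non-empty intersection of two cells is a face of both. Cells carry the supremum metric. The following is \cite[Theorem~1.1]{Lan}.

\begin{Thm}[Lang]\label{Thm:lang}
Suppose that $X$ is discretely geodesic, has $\beta$-stable intervals, and contains no infinite bounded set. Then closed bounded subsets of $\E{X}$ are compact, and $\E{X}$ is the union of a locally finite polyhedral complex in which, for each $n\ge1$, the $n$-cells fall into finitely many isometry types and are isometric to injective polytopes in $l^n_\infty$.
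\end{Thm}

We prove it in a more explicit form. Consider the simplex
\[
\Sigma_n:=\bigl\{s\in l^n_\infty: 0\le s_1\le\dots\le s_n\le\tfrac12\bigr\},
\]
and let $\Sigma_0$ be a point. Each $\Sigma_n$ is injective, because the map with components $s\mapsto\min\{\frac12,\max\{0,s_1,\dots,s_i\}\}$, $i=1,\dots,n$, is a $1$-Lipschitz retraction of $l^n_\infty$ onto $\Sigma_n$. So Theorem~\ref{Thm:lang} is contained in the next statement.

\begin{Thm}\label{Thm:main}
Let $X$ be as in Theorem~\ref{Thm:lang}. Then:
\begin{enumerate}
\item[\rm(1)] Every closed ball of $\E{X}$ is compact and lies in a finite dimensional affine subspace of $\R^X$.
\item[\rm(2)] $\E{X}$ is the union of a simplicial complex whose $n$-simplices are all isometric to $\Sigma_n$. Every bounded set meets only finitely many simplices.
\end{enumerate}
\end{Thm}

The proof in \cite{Lan} works first with a dense subset of $\E{X}$ and determines the cells and their faces from a graph attached to each function. It then bounds the local dimension and the number of edges at a vertex by two counting arguments with cones, and arrives at properness last. The later accounts known to us, such as \cite[Section~6]{CCGHO} and \cite[Theorem~3.9]{Hae2}, quote the result from there. The present proof needs none of these steps. It rests on two observations. First, equation \eqref{eq:extr} is preserved when $f$ is composed with suitable monotone maps of $\R$, and this produces the simplices (Section~\ref{Sect:simp}). Second, on a ball of $\E{X}$, equation \eqref{eq:extr} involves only a truncation of the matrix of Gromov products, and the truncated matrix has finitely many distinct rows (Section~\ref{Sect:gromov}). The theorem follows in a few lines in Section~\ref{Sect:proof}. Section~\ref{Sect:cells} is a supplement, which shows that the particular cells used in \cite{Lan} also have all the properties in Theorem~\ref{Thm:lang}.

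Several ingredients come from earlier work. Lemma~\ref{Lem:near} is \cite[Lemma~5.11]{Lan}, reproved here by a different induction. Lemma~\ref{Lem:rows} adapts Cannon's argument for the finiteness of cone types \cite{Can}; compare \cite[Lemma~5.8]{Lan}. Replacing distances by Gromov products is a familiar device, known in phylogenetics as the Farris transform. The triangulation itself is not new. It is modelled on the classical alcove decomposition of $\R^n$ of type $\tilde C_n$, and Haettel \cite[Theorem~3.1]{Hae1} (see also \cite{HaeO}) obtained it for Helly graphs of finite combinatorial dimension by subdividing Lang's cells. The point here is that it can be constructed directly, without these cells.


\section{Simplicial structure}\label{Sect:simp}

In this section $X$ is any metric space with integer valued metric. Let $\Theta$ be the set of all continuous non-decreasing maps $\theta\colon\R\to\R$ such that
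\[
\theta(m-t)=m-\theta(t)\qquad\text{for all $m\in\Z$, $t\in\R$.}
\]
Such a map fixes $\frac12\Z$ pointwise and satisfies $\theta(m\pm t)=m\pm\theta(t)$. By the last formula, every continuous non-decreasing self-map of $[0,\frac12]$ that fixes both endpoints extends to an element of $\Theta$.

If $f\in\E{X}$ and $\theta\in\Theta$, then applying $\theta$ to \eqref{eq:extr} gives
\[
\theta(f(x))=\sup_{y\in X}\theta\bigl(d(x,y)-f(y)\bigr)
=\sup_{y\in X}\bigl(d(x,y)-\theta(f(y))\bigr).
\]
Therefore
\[
f\in S(f):=\{\theta\circ f:\theta\in\Theta\}\subset\E{X}.
\]

\begin{Prop}\label{Prop:simp}
Suppose that each $f\in\E{X}$ takes only finitely many values modulo $\Z$. Then the sets $S(f)$ form a simplicial complex with union $\E{X}$. Every $n$-simplex is isometric to $\Sigma_n$, and every vertex is a function with values in $\frac12\Z$.
\end{Prop}

\begin{proof}
For $s\in\Sigma_n$ write $\theta(s):=(\theta(s_1),\dots,\theta(s_n))$. We first note that
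\begin{equation}\label{eq:face}
\text{$\{\theta(s):\theta\in\Theta\}$ is the smallest face of $\Sigma_n$ containing $s$.}
\end{equation}
Indeed, this face consists of the points $s'\in\Sigma_n$ that satisfy every equality which $s$ satisfies in the chain $0\le s_1\le\dots\le s_n\le\frac12$. Each $\theta(s)$ is such a point. Conversely, given such an $s'$, the assignment $0\mapsto0$, $s_i\mapsto s_i'$, $\frac12\mapsto\frac12$ is well defined and non-decreasing, and linear interpolation yields $\theta\in\Theta$ with $\theta(s)=s'$.

Now fix $f\in\E{X}$. Let $t_1<\dots<t_n$ be the numbers in $(0,\frac12)$ that occur as the distance from a value of $f$ to $\Z$. For $s\in\Sigma_n$ define
\[
f_s(x):=\begin{cases}
m\pm s_i&\text{if $f(x)=m\pm t_i$ with $m\in\Z$,}\\
f(x)&\text{if $f(x)\in\frac12\Z$.}
\end{cases}
\]
The map $s\mapsto f_s$ is affine, and it is isometric because every index $i$ occurs. It sends the vertices of $\Sigma_n$ to functions with values in $\frac12\Z$. Moreover $\theta\circ f_s=f_{\theta(s)}$ for all $\theta\in\Theta$, and $f=f_t$ for the interior point $t=(t_1,\dots,t_n)$ of $\Sigma_n$. Hence, by \eqref{eq:face}, $S(f)=\{f_s:s\in\Sigma_n\}$ is a simplex isometric to $\Sigma_n$, and for each $g\in S(f)$ the set $S(g)$ is the smallest face of $S(f)$ containing $g$. In particular, all faces of $S(f)$ belong to our family.

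Finally, every point $g\in S(f)\cap S(f')$ lies in the common face $S(g)$ of the two simplices. Their intersection is thus the convex hull of their common vertices. If non-empty, it is a face of both.
\end{proof}


\section{Gromov products}\label{Sect:gromov}

From now on $X$ is as in Theorem~\ref{Thm:lang}. Fix $z\in X$ and put
\[
|x|:=d(z,x),\qquad \gp{x}{y}:=|x|+|y|-d(x,y).
\]
The non-negative integer $\gp{x}{y}$ is twice the Gromov product of $x$ and $y$ at $z$. For each $y\ne z$ choose a point $\bar y$ with $d(y,\bar y)=1$ and $|\bar y|=|y|-1$. Then
\begin{equation}\label{eq:mono}
\gp{x}{y}-\gp{x}{\bar y}=d(x,\bar y)+1-d(x,y)\ge0.
\end{equation}

\begin{Lem}\label{Lem:near}
Every interval $I(x,y)$ contains a point $v$ with $|v|\le\beta\gp{x}{y}$.
\end{Lem}

\begin{proof}
We use induction on $|y|$. For $y=z$ take $v=z$. For $y\ne z$, let $v\in I(x,\bar y)$ satisfy $|v|\le\beta\gp{x}{\bar y}$. If equality holds in \eqref{eq:mono}, then $v\in I(x,y)$ and we are done. Otherwise $\gp{x}{y}\ge\gp{x}{\bar y}+1$, and \eqref{eq:stable} provides $w\in I(x,y)$ with $|w|\le|v|+\beta\le\beta\gp{x}{y}$.
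\end{proof}

Let $k\ge1$ be an integer, and let $B_k$ be the finite set $\{v\in X:|v|\le k\beta\}$. Call $x,x'\in X$ \emph{$k$-equivalent} if the functions $d_x-|x|$ and $d_{x'}-|x'|$ agree on $B_k$. On $B_k$ these functions take integer values in $[-k\beta,k\beta]$, so there are only finitely many $k$-equivalence classes.

\begin{Lem}\label{Lem:rows}
If $x$ and $x'$ are $k$-equivalent, then
\[
\min\{\gp{x}{y},k\}=\min\{\gp{x'}{y},k\}\qquad\text{for all $y\in X$.}
\]
\end{Lem}

\begin{proof}
Again we use induction on $|y|$. Both sides vanish for $y=z$. Let $y\ne z$, and assume the assertion for $\bar y$. If $\gp{x}{\bar y}$ and $\gp{x'}{\bar y}$ are both at least $k$, then so are $\gp{x}{y}$ and $\gp{x'}{y}$, by \eqref{eq:mono}. Otherwise $\gp{x}{\bar y}=\gp{x'}{\bar y}\le k-1$. By Lemma~\ref{Lem:near} and \eqref{eq:stable}, both $I(x,y)$ and $I(x',y)$ then meet $B_k$. Hence
\[
d(x,y)-|x|=\min_{v\in B_k}\bigl(d_x(v)-|x|+d(v,y)\bigr),
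\]
and likewise for $x'$. The two minima coincide, so $\gp{x}{y}=\gp{x'}{y}$.
\end{proof}

Let $V_k\subset\R^X$ be the finite dimensional space of functions that are constant on each $k$-equivalence class, and put
\[
K_k:=\bigl\{f\in\E{X}:\|f-d_z\|_\infty\le k/2\bigr\}.
\]

\begin{Prop}\label{Prop:ball}
The ball $K_k$ is contained in $d_z+V_k$.
\end{Prop}

\begin{proof}
Let $f\in K_k$ and $u:=d_z-f$. In terms of $u$, equation \eqref{eq:extr} reads
\[
u(x)=\inf_{y\in X}\bigl(\gp{x}{y}-u(y)\bigr).
\]
Since $u\le k/2$, we also have $u(x)\le k-u(y)$ for all $y$. Therefore
\[
u(x)=\inf_{y\in X}\bigl(\min\{\gp{x}{y},k\}-u(y)\bigr).
\]
By Lemma~\ref{Lem:rows} the right side depends only on the class of $x$.
\end{proof}


\section{Proof of the main result}\label{Sect:proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Equation \eqref{eq:extr} passes to uniform limits. So, by Proposition~\ref{Prop:ball}, $K_k-d_z$ is a closed bounded subset of the finite dimensional normed space $(V_k,\|\cdot\|_\infty)$, and $K_k$ is compact. Every bounded subset of $\E{X}$ lies in some $K_k$. This proves (1).

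As $d_z$ is integer valued, every function in $d_z+V_k$ takes only finitely many values modulo $\Z$. Thus Proposition~\ref{Prop:simp} applies and provides the simplicial complex. Simplices have diameter at most $\frac12$, so those meeting $K_k$ have all their vertices in $K_{k+1}$. Distinct vertices are at distance at least $\frac12$, so the compact set $K_{k+1}$ contains only finitely many of them. Hence only finitely many simplices meet $K_k$, which proves (2).
\end{proof}

This also completes the proof of Theorem~\ref{Thm:lang}.

\begin{Rem}
The triangulation is well suited to group actions. An isometry $L$ of $X$ acts on $\E{X}$ by $f\mapsto f\circ L^{-1}$. This map is linear and commutes with $f\mapsto\theta\circ f$, so it is simplicial. If it preserves $S(f)$, then $f\circ L^{-1}=f_s$ for some $s$, in the notation of the proof of Proposition~\ref{Prop:simp}. Since $f\circ L^{-1}$ and $f$ have the same set of values, $s=t$. Hence $f$ is fixed, and with it all of $S(f)$. The barycentric subdivision used for this purpose in \cite{Lan} is therefore not needed.
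\end{Rem}


\section{The coarser cell structure}\label{Sect:cells}

For $g\in\R^X$ let $A(g)$ be the set of unordered pairs $\{x,y\}$, with $x=y$ allowed, such that $g(x)+g(y)=d(x,y)$. The cells considered in \cite[Section~4]{Lan} are the convex sets
\[
P(f):=\bigl\{g\in\R^X:\text{$A(f)\subset A(g)$ and $g(x)+g(y)\ge d(x,y)$ for all $x,y$}\bigr\}
\]
for $f\in\E{X}$. Their properties follow quickly from Theorem~\ref{Thm:main}. As in \cite{Lan}, we take coordinates from the bipartite components of the graph $(X,A(f))$, and we obtain injectivity by combining the largest and the smallest Lipschitz extension.

\begin{Prop}
The sets $P(f)$ form a polyhedral complex with all the properties listed in Theorem~\ref{Thm:lang}. Each of them is a union of simplices $S(g)$.
\end{Prop}

\begin{proof}
Fix $f\in\E{X}$. The numbers $c_{xy}:=f(x)+f(y)-d(x,y)\ge0$ lie in finitely many cosets of $\Z$, so every non-empty set of them has a least element. In particular, the supremum in \eqref{eq:extr} is always attained. Thus every $x$ belongs to a pair in $A(f)$, and consequently $P(f)\subset\E{X}$. Since $A(g)\subset A(\theta\circ g)$ for $\theta\in\Theta$, we have $S(g)\subset P(f)$ whenever $g\in P(f)$.

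\smallskip
\emph{Polytopes.} Let $W$ be the space of all $w\in\R^X$ with $w(x)+w(y)=0$ for $\{x,y\}\in A(f)$. Then
\begin{equation}\label{eq:cell}
P(f)-f=\bigl\{w\in W:\text{$w(x)+w(y)\ge-c_{xy}$ for all $\{x,y\}\notin A(f)$}\bigr\}.
\end{equation}
Each bipartite component of the graph $(X,A(f))$ gives a function $w_i\in W$, equal to $1$ and $-1$ on its two sides and to $0$ elsewhere. Every $w\in W$ is a multiple of $w_i$ on this component, and vanishes on all components that are not bipartite. The constants $c_{xy}$ in \eqref{eq:cell} are at least $2\varepsilon$ for some $\varepsilon>0$. So the points $f+\varepsilon w_i$ lie in $\E{X}$, at distance $\varepsilon$ from $f$ and from one another. By compactness of balls their number $n$ is finite, and the basis $w_1,\dots,w_n$ identifies $W$ isometrically with $l^n_\infty$.

Only finitely many linear forms on $W$ occur in \eqref{eq:cell}, and for each of them it suffices to keep the least $c_{xy}$. Hence $P(f)$ is an $n$-dimensional polyhedron with $f$ in its relative interior. To see that it is bounded, let $g\in P(f)$. The function $g-f\in W$ has at most $2n+1$ values, placed symmetrically about $0$. It changes by at most $2$ along each edge of the connected graph $X$, because $f$ and $g$ are $1$-Lipschitz by \eqref{eq:extr}. Thus $\|g-f\|_\infty\le2n$.

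\smallskip
\emph{Faces.} For $g\in P(f)$, the set $P(g)$ arises from $P(f)$ by turning some of the defining inequalities into equations. It is therefore the face of $P(f)$ that has $g$ in its relative interior, and all faces arise in this way. If $g$ is a relative interior point of $P(f)\cap P(f')$, then this intersection equals the common face $P(g)$. So we have a polyhedral complex.

\smallskip
\emph{Finiteness.} A cell meeting $K_k$ has a relative interior point $g\in K_{k+1}$, and then equals $P(g)$. The simplex $S(g)$ determines $P(g)$, since $S(g)=S(g')$ implies $A(g)=A(g')$. Hence only finitely many cells meet $K_k$. Next, as $P(f)$ is a union of simplices, its vertices are functions with values in $\frac12\Z$. So every $n$-cell is isometric to a polytope in $l^n_\infty$ with diameter at most $4n$ and vertices in $(\frac12\Z)^n$. Up to translation there are finitely many of these.

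\smallskip
\emph{Injectivity.} Let $a\mapsto g_a$ be a $1$-Lipschitz map from a non-empty subset $Y_0$ of a metric space $(Y,\varrho)$ into $P(f)$. The pointwise formulas
\[
g_b^+:=\inf_{a\in Y_0}\bigl(g_a+\varrho(a,b)\bigr),\qquad
g_b^-:=\sup_{a\in Y_0}\bigl(g_a-\varrho(a,b)\bigr)\qquad(b\in Y)
\]
define two extensions with values in $\R^X$, both $1$-Lipschitz for the supremum distance. For all $x,y\in X$,
\[
g_b^+(x)+g_b^-(y)\ge\inf_{a\in Y_0}\bigl(g_a(x)+g_a(y)\bigr)\ge d(x,y).
\]
If $\{x,y\}\in A(f)$, then $g_a(x)=d(x,y)-g_a(y)$ for all $a$, and so $g_b^+(x)+g_b^-(y)=d(x,y)$. Thus $b\mapsto\frac12(g_b^++g_b^-)$ is a $1$-Lipschitz extension with values in $P(f)$.
\end{proof}


\end{document}
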